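# The complexity of constrained continuous-time Markov decision processes with a deadline

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how hard it is to approximate the solution of a finite continuous-time Markov decision process (MDP) with horizon $T$. The guarantees of the known algorithms are polynomial in $\bar qT$, where $\bar q$ is the largest jump rate, and in $1/\varepsilon$, where $\varepsilon$ is the error. We show that $\bar qT$ can be replaced by its logarithm, whereas $1/\varepsilon$ cannot unless $\mathrm P=\mathrm{PSPACE}$. First, we bound the time derivative of the value function independently of the rates, with the optimal dependence on the number of states. Second, we deduce a linear programming formulation and a fully polynomial additive approximation scheme, with any number of constraints. Third, we prove that computing the value to a given number of bits is PSPACE-complete, even for acyclic models with unit rates and unit horizon. Optimal policies in such models can need exponentially many switches. The same hardness holds for the infinite-horizon constrained problem with two discount rates. Finally, two examples show which features of the positive results are necessary.

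**MSC.** 90C40, 60J27, 68Q17.

**Keywords.** Continuous-time Markov decision process, constraints, finite horizon, time-bounded reachability, linear programming, PSPACE-completeness.

## 1. Introduction

Guo and Song [13] reduced constrained discounted continuous-time MDPs to a linear program (LP) over occupation measures. For a finite model their LP is finite, so it yields an exact stationary solution in polynomial time, however large the rates are. This depends on the horizon being infinite and on all criteria sharing one discount rate. With a deadline, or with different discount rates as in the discrete-time work [11], optimal decisions depend on time and the LP becomes infinite-dimensional.

Work on the problem with a deadline falls into three groups: (i) existence and structure of optimal policies [12, 16, 18, 21], (ii) numerical methods [1, 4, 5, 9, 17] and (iii) exact decision procedures [15]. In group (i), Miller [16] proved that a finite unconstrained model has an optimal policy with finitely many switches, and [12, 21] treat constraints. Group (ii) is largely motivated by time-bounded reachability, a basic problem of probabilistic verification. Its methods rest on uniformization or discretization. For instance, [17] uses on the order of $(\bar qT)^2/\varepsilon$ steps, and [9] on the order of $\bar qT(\bar qT/\varepsilon)^{1/k}$ steps for small fixed $k$. In group (iii), comparing the value with a threshold is decidable under Schanuel's conjecture, and is at least as hard as the bounded continuous Skolem problem [15]. That result concerns exact comparison and gives no lower bound for approximation.

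Both $\bar qT$ and $1/\varepsilon$ can be exponential in the length of their binary representations. To our knowledge, it has remained open whether either can be replaced by its logarithm, and whether Miller's number of switches is polynomial when $\bar qT$ is bounded. We answer these three questions.

First, we prove that the value function $v$ of an $n$-state model with terminal reward $g$ and reward rate $r$ satisfies
$$T\|v'(T)\|\le144\,n\,(\|g\|+T\|r\|),$$
whatever the rates (Theorem 3.1). The proof follows the convex hull of the points $(v(t,x),v'(t,x))$, $x\in S$. It is a nonlinear counterpart of the invariant polygon argument of Dmitriev and Dynkin [8].

Second, we approximate the set of attainable performance vectors by an LP that depends on $\bar qT$ in size only through $\log(\bar qT)$ (Theorem 3.3). This gives an algorithm for the constrained problem that is polynomial in the input length and $1/\varepsilon$ (Theorem 3.4). Replacing time by a sequence of exponential phases is a known device [6], as is the error estimate for a bounded derivative [7]. Theorem 3.1 is what removes the rates from that estimate.

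Third, we show that high precision is PSPACE-complete (Theorem 3.6) and can require exponentially many switches (Theorem 3.7). Both statements hold for models that make at most one jump on average before the deadline. In the problem of [13] itself, discounting one cost at a different rate turns a polynomial-time problem into a PSPACE-hard one (Theorem 3.8). We borrow from Kawamura [14] the use of time as an address and the erasure of intermediate results by recomputation. Simulating subtraction with a common offset follows Balaji et al. [2], and doubling a frequency by folding is familiar from [20]. The new difficulty is that each maximization in a continuous-time MDP is followed by an integration, so folds cannot be composed directly. An exact identity for Bernoulli polynomials overcomes this.

Finally, two examples show that the factor $n$ and the nonuniform time grid are needed. We treat finite models only, and we do not settle the unconditional decidability of exact comparison.

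Section 2 describes the model and Section 3 states the results. The examples are in Section 4 and the proofs in Section 5.

## 2. The model for constrained continuous-time MDPs with a deadline

*Notation.* Functions on a finite set are treated as vectors, and inequalities between them are coordinatewise. We write $\|\cdot\|$, $\|\cdot\|_1$ and $|\cdot|_2$ for the maximum, sum and Euclidean norms, and $u^+=\max(u,0)$. In statements about complexity, all data are rational and written in binary. To compute a number *to $p$ bits* is to approximate it within $2^{-p}$, with $p$ given in unary.

The model is
$$\{S,\ (A(x),x\in S),\ q(\cdot|x,a),\ T,\ \gamma,\ (c_i,g_i,\,0\le i\le N),\ (d_i,\,1\le i\le N)\}.\tag{2.1}$$
The state space $S$ has $n$ elements, and the action sets $A(x)$ are finite. The rates satisfy $q(y|x,a)\ge0$ for $y\ne x$ and $\sum_yq(y|x,a)=0$. We put $\bar q:=\max_{x,a}|q(x|x,a)|$. Further, $T\in(0,\infty)$ is the horizon, $\gamma$ is the initial distribution, and $c_i(x,a)$ and $g_i(x)$ are running and terminal payoffs of either sign.

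Policies are as in [13]: the distribution $\pi_t$ of the action at time $t$ is a predictable function of the history of the state process $\xi$. We also let the controller hold a lottery at time $0$, independent of $\xi_0$. This does not enlarge the set of attainable payoffs. Indeed, the state-action marginals still satisfy the forward equation, and so they are those of a randomized Markov policy (compare [10]).

Let $F$ be the set of decision rules $f$, where $f(x)\in A(x)$. A *deterministic Markov policy* uses a rule $f_t\in F$ at time $t$. It has *at most $k$ switches* if $[0,T]$ is a union of $k+1$ intervals on each of which $f_t$ is constant.

The criteria are
$$V_i(\pi):=E^\pi_\gamma\Big[\int_0^T\sum_ac_i(\xi_t,a)\pi_t(a)\,dt+g_i(\xi_T)\Big],\qquad V(\pi):=(V_0(\pi),\dots,V_N(\pi)).$$
The set $\mathcal V$ of all vectors $V(\pi)$ is convex. The problem is to
$$\text{maximize }V_0(\pi)\ \text{ over }\ U:=\{\pi: V_i(\pi)\le d_i,\ 1\le i\le N\},\tag{2.2}$$
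and $V_0(U)$ denotes its value. The following condition fixes the unit in which errors are measured.

**Assumption A.** $U\neq\varnothing$, and $\|g_i\|+T\|c_i\|\le1$ for $0\le i\le N$.

**Remark 2.1.** A common discount rate $\alpha>0$ is covered. For each pair $(x,a)$, add an absorbing state that is entered from $x$ at rate $\alpha$ under $a$. Give it the terminal payoffs $c_i(x,a)/\alpha$, and delete the running payoffs. The normalization then only asks that $\|g_i\|\le1$ and $\|c_i\|\le\alpha$. Time-bounded reachability is the case where $N=0$, $c_0=0$ and $g_0$ is the indicator of a set of absorbing states.

For a single criterion with reward rate $r$ and terminal reward $g$, let $Q_f$ and $r_f$ be the generator and the reward vector under $f\in F$. Put
$$H(y):=\max_{f\in F}(r_f+Q_fy),\qquad D:=\|g\|+T\|r\|.$$
A rule attaining this maximum in every coordinate is *greedy* for $y$. Let $v$ solve the Bellman equation
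$$v'(t)=H(v(t)),\qquad v(0)=g.\tag{2.3}$$
Then $v(t,x)$ is the optimal value from $x$ when time $t$ remains [16]. More precisely, by Dynkin's formula the payoff of a policy $\pi$ falls short of $\gamma\cdot v(T)$ by
$$E^\pi_\gamma\int_0^T\sum_a\Big[H(v(T-t))(\xi_t)-r(\xi_t,a)-\sum_yq(y|\xi_t,a)v(T-t,y)\Big]\pi_t(a)\,dt.\tag{2.4}$$

## 3. Main results

The results are arranged in three subsections. All of them are proved in Section 5.

### 3.1. A bound that is free of the rates

**Theorem 3.1.** *For every finite model and every $T>0$, the solution of (2.3) satisfies*
$$T\|v'(T)\|\le144\,n\,(\|g\|+T\|r\|).$$

**Remark 3.2.** Neither the rates nor the number of actions enter the bound. For one fixed generator, related inequalities are known: see [8] for its eigenvalues and [22] for phase-type densities. Here the generator changes with time, possibly exponentially often (Theorem 3.7). There is no analogue in discrete time, as a deterministic cycle of length two shows.

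### 3.2. Solvability by linear programming

Let $L\ge1$ be the least integer with $2^L\ge\bar qT$, and put $\theta_l:=2^{l-L}T$ for $0\le l\le L$. We divide the *remaining* time into the intervals
$$[0,\theta_0],\ [\theta_0,\theta_1],\ \dots,\ [\theta_{L-1},\theta_L],\tag{3.1}$$
and cut each of them into $m$ equal steps. Let $h_1,\dots,h_J$ be the step lengths from left to right, where $J=m(L+1)$.

Consider variables $\eta_j(x,a)\ge0$, and write $p_j(x):=h_j^{-1}\sum_a\eta_j(x,a)$ and $p_{J+1}:=\gamma$. We impose
$$p_j(y)=p_{j+1}(y)+\sum_{x,a}q(y|x,a)\eta_j(x,a),\qquad y\in S,\ 1\le j\le J.\tag{3.2}$$
For fixed $j$, this is the balance equation of [13] with discount rate $1/h_j$ and initial distribution $p_{j+1}$. Let $\mathcal W_m\subset\mathbb R^{N+1}$ be the polytope of all vectors $w$ with
$$w_i=\sum_{j,x,a}c_i(x,a)\eta_j(x,a)+\sum_xg_i(x)p_1(x),\qquad0\le i\le N,$$
where $\eta$ satisfies (3.2). Put
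$$\delta_m:=144\,n(L+1)/\sqrt m.$$

**Theorem 3.3.** *Under Assumption A, the Hausdorff distance between $\mathcal V$ and $\mathcal W_m$ in the maximum norm is at most $\delta_m$.*

**Theorem 3.4.** *Let Assumption A hold and let $0<\varepsilon<1$.*

(a) *A deterministic algorithm, running in time polynomial in the input length and $1/\varepsilon$, outputs a description of a policy $\pi$ such that*
$$V_0(\pi)\ge V_0(U)-\varepsilon,\qquad V_i(\pi)\le d_i+\varepsilon\quad(1\le i\le N).\tag{3.3}$$
*It also computes $V(\pi)$ within $\varepsilon$.*

(b) *Some mixture of at most $N+1$ deterministic Markov policies, each with $O((N+1)n^2L^3/\varepsilon^2)$ switches, satisfies (3.3). The implied constant is absolute.*

**Remark 3.5.** The running time depends on $\bar q$ and $T$ only through their numbers of digits, and $N$ is part of the input. Suppose that some policy satisfies all constraints with slack $\beta\ge\varepsilon$. Running the algorithm with $d_i-\varepsilon$ in place of $d_i$ then gives a policy in $U$. By convexity of $\mathcal V$, it loses at most $\varepsilon+2\varepsilon/\beta$.

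### 3.3. Limits of solvability

We call (2.1) a *unit model* if the following hold:

1. $N=0$, $T=1$ and $c_0=0$.
2. There is one absorbing state, the goal, and $g_0$ is its indicator.
3. Every other state is left at total rate $1$ under every action, and the graph of possible jumps is acyclic.

Thus $v(1,x)$ is the maximal probability of reaching the goal from $x$ by time $1$.

**Theorem 3.6.** (a) *For every finite model, $v(T,x)$ can be computed to $p$ bits in polynomial space.*

(b) *Given a unit model with at most six actions per state, two states $x,y$, and $p$ in unary, it is PSPACE-hard to distinguish between*
$$v(1,x)=v(1,y)\qquad\text{and}\qquad v(1,x)\ge v(1,y)+2^{-p}.$$

*Hence computing the value to $p$ bits is PSPACE-complete under polynomial-time Turing reductions.*

**Theorem 3.7.** *There is a constant $C$ such that, for each $k\ge1$, some unit model with $12k+10$ states, at most two actions per state and uniform $\gamma$ has the following property. Every deterministic Markov policy that is optimal, or within $2^{-Ck^2}$ of optimal, has at least $2^k-1$ switches.*

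The last result concerns the infinite-horizon problem of [13], with one change.

**Theorem 3.8.** *For finite models, consider the problem*
$$\text{maximize }E^\pi_x\int_0^\infty e^{-t}r(\xi_t)\,dt\quad\text{subject to}\quad E^\pi_x\int_0^\infty e^{-2t}c(\xi_t)\,dt\le d.\tag{3.4}$$
*Computing the value of a feasible instance to $p$ bits is PSPACE-hard under polynomial-time Turing reductions.*

**Remark 3.9.** With equal discount rates, (3.4) is solved exactly in polynomial time by the LP of [13]. In discrete time, finite-horizon problems are EXPTIME-complete when the horizon is given in binary [2], but backward induction solves them in polynomial time when the horizon is polynomial. Theorem 3.6 shows that in continuous time the difficulty is already present at $\bar qT=1$.

## 4. Examples

**Example 4.1.** Let $S=\mathbb Z/n\mathbb Z$ with $n\ge3$. There is one action, under which $x$ jumps to $x+1$ at rate $1$. Take $r=0$ and $g(x)=\cos(2\pi x/n)$.

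**Proposition 4.2.** *In Example 4.1, $T\|v'(T)\|\ge n/(2e\pi)$ for some $T$. Thus Theorem 3.1 is optimal up to its constant, and no bound of this form holds for infinite state spaces.*

*Proof.* With $\zeta=e^{2\pi i/n}$, we have $v(t,x)=\operatorname{Re}(\zeta^xe^{(\zeta-1)t})$. Take $T=1/(2\sin^2(\pi/n))$. The numbers $T\zeta^x(\zeta-1)e^{(\zeta-1)T}$ have modulus $1/(e\sin(\pi/n))$, and one of them has argument within $\pi/n$ of zero. Its real part is at least $n/(2e\pi)$. ∎

**Example 4.3.** Let $S=\{1,2,3\}$, $r=0$, $g=\mathbf 1_{\{2\}}$ and $T\ge1/\bar q$, and start in state $1$. There the controller may either wait or jump to state $2$ at rate $\bar q$. State $2$ jumps to the absorbing state $3$ at rate $\bar q$.

**Proposition 4.4.** *The value in Example 4.3 is $1/e$. If (3.2) is formed with $k$ equal steps instead of the grid (3.1), the value of the LP is at most $k/(k+\bar qT)$. Thus equal steps require $k$ of order $\bar qT$.*

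*Proof.* Equation (2.3) gives $v(t,2)=e^{-\bar qt}$. It gives $v(t,1)=\bar qte^{-\bar qt}$ for $t\le1/\bar q$, and $v(t,1)=1/e$ afterwards. With $h=T/k$, the equation for state $2$ in (3.2) and $j=1$ reads $(1+\bar qh)p_1(2)\le p_2(2)+\bar qh\,p_1(1)$. To bound the optimum we use the fact, shown for arbitrary steps in the proof of Theorem 3.3, that it equals $v_k(1)$ for the scheme $v_j=v_{j-1}+hH(v_j)$. Here $v_j(2)=(1+\bar qh)^{-j}$ and $v_j(1)\le\max\{v_{j-1}(1),v_j(2)\}$. Hence $v_k(1)\le1/(1+\bar qh)$. ∎

## 5. Proofs of the main results

### 5.1. Proofs of Theorems 3.1, 3.3 and 3.4

For $h>0$ and $y\in\mathbb R^S$, the equation $z=y+hH(z)$ is the optimality equation of a discounted MDP with discount rate $1/h$. Its unique solution is
$$R_hy=\max_{f\in F}(I-hQ_f)^{-1}(y+hr_f),$$
and it can be computed exactly by linear programming. The matrices $(I-hQ_f)^{-1}$ are stochastic, so $\|R_hy\|\le\|y\|+h\|r\|$. On the grid (3.1), define
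$$v_0:=g,\qquad v_j:=R_{h_j}v_{j-1},\qquad\bar v_l:=v_{m(l+1)}.\tag{5.1}$$
Thus $\bar v_l$ corresponds to the time $\theta_l$, and $\|v_j\|\le D$ for all $j$.

**Lemma 5.1.** (a) *$\|H(R_hy)\|\le\|H(y)\|$ for all $h$ and $y$.*

(b) *$\theta_l\|H(\bar v_l)\|\le144\,nD$ for $0\le l\le L$ and all $m$.*

*Proof.* Fix a sign $\pm$, and put $a_j:=\pm v_j$ and $b_j:=\pm H(v_j)$. For each $j\ge1$ there is a generator $Q$ such that
$$a_j-a_{j-1}=h_jb_j,\qquad b_j\le\|r\|+Qa_j,\qquad b_j-b_{j-1}\le h_jQb_j.\tag{5.2}$$
For the sign $+$, take $Q=Q_f$ with $f$ greedy for $v_j$. Then $H(v_j)=r_f+Q_fv_j$ and $H(v_{j-1})\ge r_f+Q_fv_{j-1}$, which give (5.2). For the sign $-$, take $f$ greedy for $v_{j-1}$. Then $H(v_j)\ge r_f+Q_fv_j$ and $H(v_{j-1})=r_f+Q_fv_{j-1}$, which again give (5.2).

Let $M_j:=\max_xb_j(x)$. At a maximizer of $b_j$ we have $Qb_j\le0$, so $M_j\le M_{j-1}$. This holds for both signs, any starting vector and any step, which proves (a).

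For (b) we may assume $D>0$. For $s,\sigma>0$ define
$$\varphi_j(s):=\max_x\{a_j(x)+sb_j(x)\},\qquad\Phi_j:=\frac1\sigma\int_\sigma^{2\sigma}\varphi_j(s)\,ds.$$
Since $\|a_j\|\le D$, we have
$$|\varphi_j(s)-sM_j|\le D,\qquad|\Phi_j-\tfrac32\sigma M_j|\le D.\tag{5.3}$$
We claim that
$$\Phi_j-\Phi_{j-1}\le h_j\Big(2\|r\|-\frac{M_j}{8n}\Big)\qquad\text{whenever }M_j\ge4D/\sigma.\tag{5.4}$$

To see this, divide $[\sigma,2\sigma]$ into at most $n$ intervals, on each of which a single state attains the maximum in $\varphi_j$. Let $[s_-,s_+]$ be one of them, with state $x$, and put
$$G(s):=b_j(x)+s\,(Qb_j)(x).$$
By (5.2), $\varphi_j(s)-\varphi_{j-1}(s)\le h_jG(s)$ on this interval. Since $x$ maximizes $a_j+s_-b_j$, (5.2) also gives
$$G(s_-)\le\|r\|+Q(a_j+s_-b_j)(x)\le\|r\|.$$
By (5.3), $G(0)=b_j(x)\ge M_j-2D/\sigma\ge M_j/2$. The function $G$ is affine, so for $s\in[s_-,s_+]$,
$$G(s)=\frac s{s_-}G(s_-)-\frac{s-s_-}{s_-}G(0)\le2\|r\|-\frac{M_j(s-s_-)}{4\sigma}.$$
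The squared lengths of the intervals sum to at least $\sigma^2/n$. Therefore the mean of $s-s_-$ over $[\sigma,2\sigma]$ is at least $\sigma/(2n)$, and (5.4) follows.

Now put $K_l:=\theta_lM_{m(l+1)}$. By (a) and $\theta_0\bar q\le1$,
$$K_0\le\theta_0\|H(g)\|\le\theta_0(\|r\|+2\bar q\|g\|)\le2D.\tag{5.5}$$
Suppose that $K_{l-1}\le144nD<K_l$ for some $l\ge1$. Write $M:=K_l/\theta_l$ and $M':=K_{l-1}/\theta_{l-1}$. Since $\theta_l=2\theta_{l-1}$, we have $0<M\le M'<2M$. Choose $\sigma=4D/M$. Then (5.4) applies to every step in $[\theta_{l-1},\theta_l]$, and these steps have total length $\theta_l/2$. Summing, and using (5.3) and $\theta_l\|r\|\le D$, we obtain
$$\frac{K_l}{16n}-D\le\frac32\sigma(M'-M)+2D<8D.$$
This contradicts $K_l>144nD$. Hence $K_l\le144nD$ for all $l$ and both signs. ∎

The next lemma is a probabilistic form of the estimate in [7], and it also supplies a policy. Given $y\in\mathbb R^S$ and $\Delta>0$, put $h=\Delta/m$ and $y_j=R_h^jy$. Let $f_j$ be greedy for $y_j$, for $0\le j\le m$. A *clock* is an independent Markov chain that starts at $m$ and decreases by one at rate $1/h$ until it reaches $0$. The *clock policy* uses $f_j$ while the clock shows $j$. It is a lottery over deterministic Markov policies with at most $m$ switches.

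**Lemma 5.2.** *Consider the problem with horizon $\Delta$, reward rate $r$ and terminal reward $y$, and put $e:=\Delta\|H(y)\|/\sqrt m$. From any state $x$, every policy earns at most $y_m(x)+e$, and the clock policy earns at least $y_m(x)-e$.*

*Proof.* Let $c=\|H(y)\|$. Let $\Gamma_j$ be a sum of $j$ independent exponential variables of mean $h$, and put $\chi_j(t):=E|t-\Gamma_j|$. For $t\ge0$,
$$\chi_0(t)=t,\qquad\chi_j(0)=jh,\qquad\chi_j'=(\chi_{j-1}-\chi_j)/h\quad(j\ge1).$$
Moreover $\chi_m(\Delta)\le h\sqrt m$. Define $\psi^\pm(t,j,x):=y_j(x)\pm c\chi_j(t)$, where $t$ is the remaining time. By Lemma 5.1(a), $\|y_j-y\|\le jhc$. Hence $\psi^-(0,j,\cdot)\le y\le\psi^+(0,j,\cdot)$.

Run a clock alongside any policy. Under the action $a$, the reward rate plus the drift of $\psi^\pm$ is
$$r(x,a)+\sum_zq(z|x,a)y_j(z)-\begin{cases}H(y_j)(x),&j\ge1,\\ \pm c,&j=0.\end{cases}$$
For $\psi^+$ this is nonpositive for every $a$. For $\psi^-$ it is nonnegative when $a=f_j(x)$. Dynkin's formula gives both assertions. ∎

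Let $\pi^{r,g}$ be the policy that uses a fresh clock policy on each interval of (3.1). On the $l$th interval we take $y=\bar v_{l-1}$, where $\bar v_{-1}:=g$. Each realization of $\pi^{r,g}$ has fewer than $(m+1)(L+1)$ switches.

**Lemma 5.3.** *We have $\|v(T)-v_J\|\le\delta_mD$. From each state $x$, the policy $\pi^{r,g}$ earns at least $v_J(x)-\delta_mD$.*

*Proof.* For $l\ge1$ the $l$th interval has length $\theta_{l-1}$. By Lemma 5.1(b), and by (5.5) for $l=0$, the error $e$ in Lemma 5.2 is at most $144nD/\sqrt m$ on every interval. Changing the terminal reward by at most $e'$ changes the payoff of any policy by at most $e'$. The errors of the $L+1$ intervals therefore add. ∎

*Proof of Theorem 3.1.* Lemma 5.1(b) gives $T\|H(v_J)\|\le144nD$. As $m\to\infty$, Lemma 5.3 gives $v_J\to v(T)$, and $H$ is continuous. ∎

*Proof of Theorem 3.3.* Given $\lambda\in\mathbb R^{N+1}$, put $r=\sum_i\lambda_ic_i$ and $g=\sum_i\lambda_ig_i$. Then $D\le\|\lambda\|_1$ and $\sup_{w\in\mathcal V}\lambda\cdot w=\gamma\cdot v(T)$. We show that
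$$\max_{w\in\mathcal W_m}\lambda\cdot w=\gamma\cdot v_J.\tag{5.6}$$
Let $\eta$ satisfy (3.2). Multiply the inequality
$$\frac{v_j(x)-v_{j-1}(x)}{h_j}\ge r(x,a)+\sum_yq(y|x,a)v_j(y)$$
by $\eta_j(x,a)$ and sum over $(x,a)$. This gives
$$p_{j+1}\cdot v_j\ge\sum_{x,a}r(x,a)\eta_j(x,a)+p_j\cdot v_{j-1}.$$
Summing over $j$ yields $\gamma\cdot v_J\ge\lambda\cdot w$. Equality holds if $f_j$ is greedy for $v_j$, $p_j=p_{j+1}(I-h_jQ_{f_j})^{-1}$, and $\eta_j(x,\cdot)$ puts its mass $h_jp_j(x)$ on $f_j(x)$. This proves (5.6), for arbitrary step lengths.

By Lemma 5.3, the support functions of the convex sets $\mathcal V$ and $\mathcal W_m$ differ by at most $\delta_m\|\lambda\|_1$. The theorem follows by separation. ∎

*Proof of Theorem 3.4.* (a) Put $\nu=\sqrt{N+1}$. Choose a perfect square $m=O(\nu^2n^2L^2/\varepsilon^2)$ such that $\delta:=\delta_m\le\varepsilon/(6\nu)$. Solve the LP
$$\text{maximize }w_0\ \text{ over }\ w\in\mathcal W_m\ \text{ with }\ w_i\le d_i+\delta\quad(1\le i\le N).$$
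By Theorem 3.3 it has an optimal solution $w^*$ with $w_0^*\ge V_0(U)-\delta$. Also $\|w^*\|\le1$.

For rational $\lambda$, let $\pi^\lambda$ be the policy $\pi^{r,g}$ for the payoffs used in the preceding proof. It can be computed in polynomial time. Indeed, each step of (5.1) is an LP, and the bit length grows additively, because each step applies the inverse of a matrix of polynomial bit length.

On each interval of (3.1), the state and the clock form a homogeneous chain with $n(m+1)$ states. Its transition matrix and expected occupation times can be approximated by scaling and repeated squaring. This takes time polynomial in $nm$, the input length and the number of bits required. We can therefore compute a dyadic vector $\hat w(\lambda)\in[-1,1]^{N+1}$ within $\delta$ of $V(\pi^\lambda)$. By Lemma 5.3 and (5.6),
$$\lambda\cdot(w^*-\hat w(\lambda))\le2\delta\|\lambda\|_1\le2\delta\nu|\lambda|_2.$$

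We now use Blackwell's approachability iteration [3]. Set $\lambda^1=0$ and $\lambda^{k+1}=\lambda^k+w^*-\hat w(\lambda^k)$. Then
$$|\lambda^{k+1}|_2^2\le(|\lambda^k|_2+2\delta\nu)^2+4\nu^2,$$
and induction gives $|\lambda^{k+1}|_2\le2\nu(k\delta+\sqrt k)$. Take $k=\lceil\delta^{-2}\rceil$, and let $\pi$ be the uniform lottery over $\pi^{\lambda^1},\dots,\pi^{\lambda^k}$. Then
$$\|V(\pi)-w^*\|\le|\lambda^{k+1}|_2/k+\delta\le5\nu\delta.$$
This proves (3.3), and $w^*$ is the required estimate of $V(\pi)$.

(b) The policy $\pi$ is a lottery over deterministic Markov policies with fewer than $(m+1)(L+1)$ switches. The mean of a bounded random vector lies in the convex hull of its values. So $V(\pi)$ is attained by a finite mixture of such policies. Among the weights on these finitely many policies that sum to one and preserve $V_1,\dots,V_N$, maximize $V_0$. A basic optimal solution has at most $N+1$ positive weights. ∎

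### 5.2. Proofs of Theorems 3.6, 3.7 and 3.8

From now on, $\mathcal I$ denotes integration from the left endpoint of the time interval. A *circuit* consists of some input functions and a finite sequence of *gates*
$$y_k=\mathcal I\max_a\ell_{k,a}.$$
Each $\ell_{k,a}$ is a rational linear form in the inputs and the earlier gates, with coefficients of either sign. A *signal* is any rational linear combination of inputs and gates. Unless we say otherwise, the interval is $[0,2]$ and the only input is $y_0\equiv1$.

If $u$ is a signal, then $\mathcal Iu$ and $\mathcal I|u|$ are gates. For signals $u_1,\dots,u_k$, the function $\mathcal I[(\min_iu_i)^+]$ is a difference of two gates, because
$$(\min_iu_i)^+=\max(0,-u_1,\dots,-u_k)-\max(-u_1,\dots,-u_k).\tag{5.7}$$

We first turn circuits into MDPs. Consider an acyclic model in which every nonabsorbing state is left at rate $1$, with jump probabilities $p(y|x,a)$. Attach functions $z_x$ to the absorbing states, and define the others recursively by
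$$z_x=\mathcal I\max_a\sum_yp(y|x,a)z_y.\tag{5.8}$$
We say that a function $u$ is *represented* if $\rho u=z_{x^+}-z_{x^-}$ for two states $x^\pm$ and some $\rho$ whose reciprocal is a positive integer.

**Lemma 5.4.** *Suppose that the inputs of a circuit are represented. In polynomial time we can add two states per gate so that every gate is represented. The actions at the state $x^+$ of a gate correspond to its linear forms, and $x^-$ has one action.*

*Proof.* Suppose that the $k$ earlier functions $y_j$ are represented by $(x_j^\pm,\rho_j)$, and that the next gate has the forms $\ell_a=\sum_j\beta_{aj}y_j$. Let $B$ be the least positive integer with $B\ge|\beta_{aj}|/\rho_j$ for all $a,j$, and put $\rho=1/(2kB)$.

Under action $a$, the new state $x^+$ jumps to $x_j^\pm$ with probability $\rho(B\pm\beta_{aj}/\rho_j)$. The new state $x^-$ jumps to $x_j^\pm$ with probability $\rho B$. In both cases the probabilities are nonnegative and sum to one. Moreover,
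$$\sum_yp(y|x^+,a)z_y-\sum_yp(y|x^-)z_y=\rho\,\ell_a.\tag{5.9}$$
By (5.8), $z_{x^+}-z_{x^-}=\rho\,\mathcal I\max_a\ell_a$. Each gate multiplies the largest $1/\rho_j$ by at most $2k(1+\max|\beta_{aj}|)$, so all bit lengths stay polynomial. ∎

In a unit model, (2.3) shows that the functions $z_x(t):=e^tv(t,x)$ satisfy (5.8). The goal has $z=e^t$, and a state that jumps directly to the goal has $z=e^t-1$. These two states represent $y_0\equiv1$. Hence a circuit with $k$ gates yields a unit model with $2k+2$ states, in which each gate $y$ satisfies
$$v(t,x^+)-v(t,x^-)=\rho\,e^{-t}y(t).\tag{5.10}$$

Next we generate fast oscillations. Let $B_3$ and $B_5$ be the $1$-periodic functions given on $[0,1]$ by the Bernoulli polynomials
$$B_3(x)=x(x-\tfrac12)(x-1),\qquad B_5(x)=B_3(x)(x^2-x-\tfrac13).$$
The function $B_3$ is continuously differentiable, positive on $(0,\frac12)$ and negative on $(\frac12,1)$. Further,
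$$|B_3(x)|\ge\tfrac18\operatorname{dist}(x,\tfrac12\mathbb Z),\qquad B_5=20\,\mathcal I^2B_3-x/6.\tag{5.11}$$

**Lemma 5.5.** *For $k\ge0$, let $\omega_k(t):=B_3(2^{k-1}t)$. The functions $\omega_0,\dots,\omega_k$ are signals of a circuit with $6k+3$ gates. Each gate has at most two forms, and the coefficients have $O(k+1)$ bits.*

*Proof.* We claim that for $x\ge0$,
$$7B_3(2x)=60x^3+9x-4B_3(x)-576\,E(x),\qquad E:=\mathcal I|B_5|+20\,\mathcal I^3|B_3|.\tag{5.12}$$
The functions $B_3$ and $B_5$ have opposite signs, so $|B_5|''=-20|B_3|$ outside $\frac12\mathbb Z$. Also $B_5'(0)=-1/6$ and $B_5'(1/2)=7/48$. It follows that $E=x^2/12$ on $[0,\frac12]$. It also follows that $E''$ is piecewise constant, with jumps $1/3$ at the positive integers and $7/24$ at the points $j+\frac12$.

Both sides of (5.12) are continuously differentiable, and both equal $56x^3-42x^2+7x$ on $[0,\frac12]$. Their second derivatives have slope $336$ between points of $\frac12\mathbb Z$. On the left, the second derivative jumps by $-168$ at each such point. On the right, it jumps by $24-576/3=-168$ at the integers and by $-576\cdot7/24=-168$ at the points $j+\frac12$. This proves (5.12).

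Three gates produce $t$, $t^2/2$ and $t^3/6$. They give $\omega_0$, which is a polynomial on $[0,2]$. Given $\omega_k$, substitute $x=2^{k-1}t$. Two gates give $B_5(x)$ by (5.11), one gives $\mathcal I|B_5|$, and three give $\mathcal I^3|B_3|$. Then (5.12) expresses $\omega_{k+1}$ as a signal. The new coefficients have $O(k+1)$ bits, and the old ones are multiplied by $-4/7$. ∎

*Proof of Theorem 3.7.* Add the gate $\mathcal I|\omega_k|$ to the circuit of Lemma 5.5. The resulting unit model has $n=12k+10$ states. By the proof of Lemma 5.4, the scale of the last gate satisfies $\rho\ge2^{-O(k^2)}$.

Let $x^+$ be the controlled state of that gate. By (5.9), when time $t$ remains, the terms of its two actions in the Bellman equation differ by $2\rho e^{-t}\omega_k(t)$. The better action therefore alternates over the $2^k$ intervals $(j2^{-k},(j+1)2^{-k})$. On each of them $\int|\omega_k|=2^{-k}/32$.

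Under any policy, the process is at $x^+$ at any given time with probability at least $1/(en)$. By (2.4), using the worse action throughout one interval loses at least $\rho2^{-k}/(16e^2n)\ge2^{-O(k^2)}$. A policy that loses less must use the better action somewhere in every interval. It thus switches at least $2^k-1$ times. ∎

We now evaluate quantified Boolean formulas. Deciding the truth of
$$\exists x_K\,\forall x_{K-1}\cdots\forall x_2\,\exists x_1\ \psi(x_1,\dots,x_K),\tag{5.13}$$
where $K$ is odd and $\psi$ is a conjunction of clauses with at most three literals, is PSPACE-complete [19].

**Lemma 5.6.** *There is an absolute constant $\kappa>0$ with the following property. From (5.13) we can construct in polynomial time a circuit with at most six forms per gate, whose last gate $y$ satisfies:*

(a) *$y\equiv0$ on $[0,2]$ if (5.13) is false;*

(b) *$y\ge\kappa/12$ on $[1,2]$ if (5.13) is true.*

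*Proof.* Define Boolean functions by $\phi_0:=\neg\psi$ and
$$\phi_l(x_{l+1},\dots,x_K):=\neg\phi_{l-1}(0,x_{l+1},\dots,x_K)\vee\neg\phi_{l-1}(1,x_{l+1},\dots,x_K).$$
Since $K$ is odd, $\phi_K$ is the truth value of (5.13).

For $-1\le l\le K$, put $\tau_l:=2\cdot4^{l-K}$ and divide $[0,2]$ into *$l$-cells* of length $\tau_l$. The *core* of a cell is its open middle sixth. For $l\ge1$, assign $x_l=1,0,1,0$ to the four quarters of each $l$-cell, in this order. An $l$-cell then determines $x_{l+1},\dots,x_K$, and hence a value of $\phi_l$.

Let $P:=4\mathcal IB_3$. This is the periodic extension of $x^2(1-x)^2$. By Lemma 5.5, the following are signals of a circuit of polynomial size:
$$W_l(t):=B_3(t/\tau_l),\qquad X_l(t):=B_3(2t/\tau_l),\qquad C_l(t):=P(t/\tau_l)-P(5/12).$$
They have these properties:

- For $l\ge0$, $W_l$ is positive inside the first half of each $l$-cell and negative inside the second half.
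- For $l\ge1$, $X_l$ is positive where $x_l=1$ and negative where $x_l=0$, apart from the endpoints of the quarters.
- $C_l\le1/16$, and $C_l$ is positive exactly on the cores of the $l$-cells.

The integral of $C_l^+$ over an $l$-cell is $\kappa\tau_l$, where $\kappa\in(0,1/96]$ is a fixed rational number. Put $R:=\lceil1/(\kappa\tau_{-1})\rceil$. By (5.11), $|W_l|\ge\tau_{-1}/40$ on the cores of the $(l-1)$-cells. Likewise, for $l\ge1$, $|X_l|\ge\tau_{-1}/40$ on the cores of the $(-1)$-cells. On these sets, therefore,
$$R|W_l|\ge1,\qquad R|X_l|\ge1,\tag{5.14}$$
respectively.

We construct signals $Y_0,\dots,Y_K$ with the following property.

$(*)$ *$Y_l\ge0$, and $Y_l$ vanishes at the endpoints of the $l$-cells. On an $l$-cell with $\phi_l=0$ it vanishes identically. On an $l$-cell with $\phi_l=1$ it is at least $\kappa\tau_{l-1}$ on the core.*

The geometric fact we use is that the core of a cell lies between the cores of its second and third quarters. In units of the cell's length, those two cores end at $19/48$ and begin at $29/48$, while the core of the cell is $(20/48,28/48)$.

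For a clause of $\psi$, let $\Lambda_1,\Lambda_2,\Lambda_3$ be the signals $\pm X_l$ that are positive where its literals are false, repeating a literal if necessary. Put
$$Z:=\mathcal I\big[\min(C_{-1},RW_0,R\Lambda_1,R\Lambda_2,R\Lambda_3)^+-\min(C_{-1},-RW_0,R\Lambda_1,R\Lambda_2,R\Lambda_3)^+\big].$$
By (5.7) this is a signal built from gates with at most six forms. By (5.14), the integrand is $\operatorname{sign}(W_0)C_{-1}^+$ on each $0$-cell that violates the clause, and it is zero on the other $0$-cells. On a violating cell, $Z$ thus rises by $2\kappa\tau_{-1}$ before the core and returns to zero after it. The sum $Y_0$ of these signals over all clauses satisfies $(*)$.

For $l\ge1$, put
$$Y_l:=\mathcal I\big[\min(C_{l-1}-RY_{l-1},RW_l)^+-\min(C_{l-1}-RY_{l-1},-RW_l)^+\big].$$
Assume $(*)$ for $l-1$, and consider an $(l-1)$-cell.

If $\phi_{l-1}=1$ there, then $RY_{l-1}\ge1$ on the core, while $C_{l-1}\le0\le Y_{l-1}$ off the core. So the integrand vanishes on the cell. If $\phi_{l-1}=0$, then $Y_{l-1}=0$, and by (5.14) the integrand is $\operatorname{sign}(W_l)C_{l-1}^+$.

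The third and fourth quarters of an $l$-cell carry the same assignments as the first and second. Hence the first two quarters each add $\kappa\tau_{l-1}$ to $Y_l$ if they have $\phi_{l-1}=0$, and the last two subtract the same amounts. This proves $(*)$ for $l$.

Finally, take $y:=\mathcal IY_K$. The only $K$-cell is $[0,2]$, its core is $(5/6,7/6)$, and $\tau_{K-1}=1/2$. So $(*)$ gives (a) and (b). The number of gates and the bit lengths of their coefficients are polynomial. ∎

*Proof of Theorem 3.6.* (a) Apply Euler's method $y\mapsto y+hH(y)$ with $h=T/M$ and $h\bar q\le1$. This map is a maximum of affine maps with stochastic matrices, so it is nonexpansive. The function $H$ has Lipschitz constant at most $2\bar q$, and $\|v'\|\le B:=\|r\|+2\bar qD$ on $[0,T]$. Each step therefore contributes an error of at most $\bar qBh^2$.

Round each iterate to within $2^{-p-1}/M$. The total error is at most $\bar qBT^2/M+2^{-p-1}$, which is below $2^{-p}$ for an integer $M$ of polynomial bit length. Only the current iterate and a step counter need to be stored.

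(b) Apply Lemma 5.4 to the circuit of Lemma 5.6, and let $(x^\pm,\rho)$ represent its last gate. By (5.10), $v(1,x^+)-v(1,x^-)$ is zero if (5.13) is false, and is at least $\rho\kappa/(12e)$ if it is true. The number $1/\rho$ has polynomially many bits. ∎

*Proof of Theorem 3.8.* We first treat the difference of the two criteria. Let $\Psi(t,x)$ be the maximal expectation of
$$\int_t^\infty\big(e^{-u}r(\xi_u)-e^{-2u}c(\xi_u)\big)\,du,\qquad\text{given }\xi_t=x.$$
Take three absorbing states with $(r,c)=(1,0)$, $(0,-2)$ and $(0,0)$. All other states will have $r=c=0$ and unit rate, and the jumps will be acyclic.

For $s\le0$, put $z_x(s):=e^s\Psi(-s,x)$. At the absorbing states these functions are $e^{2s}$, $e^{3s}$ and $0$. At the other states, the Bellman equation $-\partial_t\Psi=-\Psi+\max_a\sum_yp(y|x,a)\Psi(\cdot,y)$ becomes (5.8) on $(-\infty,0]$. By Lemma 5.4, we can represent any circuit with the inputs $e^{2s}$ and $e^{3s}$.

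For rational $\beta>0$, let $k_\beta(s):=\beta^{-3}(e^{3s}-\beta e^{2s})^+$. This function vanishes for $s\le\ln\beta$. To the right of that point it solves $k''-5k'+6k=0$, with initial value $0$ and initial slope $1$. Integrating three times gives
$$(\mathcal I-5\mathcal I^2+6\mathcal I^3)k_\beta=\tfrac12\big((s-\ln\beta)^+\big)^2,$$
and the left-hand side is a signal.

Let $\zeta\le1/4$ be a power of two, and put $\delta=\ln(1+\zeta)$ and $\sigma=s+\ln3$. Use the values $\beta=(1+\zeta)^j/3$ for $j=0,1,2$. We obtain the signal
$$Y=\tfrac12\big[(\sigma^+)^2-2((\sigma-\delta)^+)^2+((\sigma-2\delta)^+)^2\big].$$
It is zero for $\sigma\le0$, lies in $[0,\delta^2]$ for $0\le\sigma\le2\delta$, and equals $\delta^2$ afterwards.

Feed $Y$, in place of $y_0$, into the circuit of Lemma 5.6, with $\sigma$ as the time variable. All gates vanish for $\sigma\le0$. By homogeneity, the last gate is $\delta^2\tilde y$, where $\tilde y$ is the output for the input $Y/\delta^2$.

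Suppose that the circuit has $G$ gates, and that $\Lambda\ge1$ bounds the sum of the absolute coefficients of each form. We have $\int_0^2|Y/\delta^2-1|\,d\sigma\le2\delta$. So the largest error $e_k$ among the first $k$ gates on $[0,2]$ satisfies $e_k\le2\Lambda(\delta+e_{k-1})$, with $e_0=0$. Hence $|\tilde y-y|\le\delta(3\Lambda)^G$.

Choose $\zeta$, of polynomial bit length, so that $\zeta(3\Lambda)^G\le\kappa/60$. Time zero corresponds to $\sigma=\ln3\in[1,2]$, and $\zeta^2/2\le\delta^2\le\zeta^2$. Therefore
$$\Psi(0,x^+)-\Psi(0,x^-)=\rho\,\delta^2\,\tilde y(\ln3)$$
is at most $\rho\zeta^2\kappa/60$ if (5.13) is false, and at least $\rho\zeta^2\kappa/30$ if it is true. Thus computing $\Psi(0,x)$ to $p$ bits is PSPACE-hard.

It remains to compute $\Psi(0,x)$ from the values $\Theta(d)$ of (3.4). The least feasible bound $d_{\min}\in[-1,0]$ is the value of an ordinary discounted MDP, and is found by linear programming. The function $\Theta$ is concave and nondecreasing, and
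$$\Psi(0,x)=\sup_{d_{\min}\le d\le0}(\Theta(d)-d).$$
Apply ternary search to $\Theta(d)-d$, using values of $\Theta$ that are accurate within $\eta$. By concavity, discarding a third of the interval lowers the supremum by at most $2\eta$. After $O(p)$ rounds the interval has length at most $2^{-p-1}$. Since $\Theta$ is nondecreasing, the value at its right endpoint is within $2^{-p-1}$ of the supremum over it. Taking $\eta$ to be a sufficiently small constant multiple of $2^{-p}/p$ gives $\Psi(0,x)$ to $p$ bits with polynomially many queries. ∎
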